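\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}[2]{{\mathcal A}_{{#1},{#2}}}
\newcommand{\Aa}[1]{{\mathcal A}_{{#1}}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fb}{{\mathfrak b}}

\title{On the stable range for invariants of Morse knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mostovoy and Stanford proved that the natural map from Morse chord diagrams
with $k$ chords and $n$ maxima to ordinary chord diagrams is bijective for
$k\leqslant n$ and surjective for $k\leqslant 2n$. We show that it is
bijective for $k\leqslant 2n$, even over the integers, and surjective over
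the reals for $k\leqslant (5n+3)/2$. We also prove that for two maxima the
dimension of its kernel grows like $4^k$. In particular, real-valued
Vassiliev invariants distinguish some isotopic Morse knots with two maxima,
although none of order at most 6 does so.

\medskip

\noindent {\em Keywords}: Morse knots, Vassiliev invariants, bridge number.
\end{abstract}

\maketitle

\section*{Introduction}
A Morse knot is a knot considered up to those deformations which neither
create nor destroy critical points of the height function. It has been known
since the work of Birman \cite{Birman} and Montesinos \cite{Montesinos} that
isotopic knots with equally many maxima can be different as Morse knots.
Mostovoy and Stanford \cite{MoSt} showed that Vassiliev invariants are
sometimes able to see this difference. They found such an unstable invariant
of order 3 for long knots with one maximum. For two maxima their computations
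gave a $\Z/2$-valued invariant of order 6 with no integral lift, but no
unstable real-valued invariant up to that order.

Invariants of low order are stable. Let $\A{k}{n}$ be the space of Morse
chord diagrams with $k$ chords and $n$ maxima, and $\Aa{k}$ the space of
ordinary chord diagrams. By Theorem~8 of \cite{MoSt}, the natural map
$\A{k}{n}\to\Aa{k}$ is bijective for $k\leqslant n$ and surjective for
$k\leqslant 2n$. The authors point out that these bounds are not sharp, but we
know of no later improvement. Surjectivity says that an invariant of knots is
determined by its values on knots of small bridge number. The corresponding
question for the braid index was studied by Stoimenow \cite{Stoimenow}, who
showed that braid index $k+1$ suffices in order $k$.

Here we improve both bounds, and show that for two maxima stability eventually
fails over the reals. Section~1 collects some facts about Morse chord
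diagrams. In section~2 we prove that the natural map is bijective for
$k\leqslant 2n$; for $n=1$ this is the exact range. In section~3 we prove that
it is surjective for $k\leqslant (5n+3)/2$. Here it is no longer enough to
choose a good height function on a given diagram, and the 4T relations are
used to remove maxima. Section~4 deals with two maxima. We show that in every
sufficiently large order a positive proportion of the real-valued invariants
is unstable. Some of these invariants distinguish long Morse knots obtained
from one and the same compact Morse knot. So the long and the compact theories
differ, a question which was left aside in \cite{MoSt}.

We do not determine the exact stable range for $n\geqslant 2$. The proof in
section~4 does not give the first order in which stability fails, and we have
not been able to extend it to three or more maxima.

Throughout, $n\geqslant 1$, and the coefficients are real unless another ring
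is named. All arguments about diagrams in sections~1 and~2 are valid over
$\Z$. For the standard theory of chord diagrams and Jacobi diagrams see
\cite{BN} or \cite{CDM}.

\section{Morse chord diagrams}
\subsection{Definitions.}
A {\em Morse chord diagram} with $n$ maxima consists of a line, a height
function on it which decreases near both ends and has $n$ maxima and $n$
minima, and a number of chords, each joining two points of equal height.
The space $\A{k}{n}$ is spanned by such diagrams with $k$ chords, subject to
the following relations \cite{MoSt}:
\begin{itemize}
\item deformation through Morse chord diagrams;
\item the 4T relations for horizontal chords;
\item framing independence: a short chord across a critical point gives zero;
\item strand exchange: an end of a chord next to a critical point may be
moved to the other side of that point.
\end{itemize}
Denote by $\M_n$ the set of long Morse knots with $n$ maxima. By Theorem~6 of
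\cite{MoSt}, the dual of $\A{k}{n}$ is the space of real Vassiliev invariants
of order $k$ on $\M_n$, modulo those of order $k-1$. The space $\Aa{k}$ is
spanned by chord diagrams on a line, or equivalently on a circle, modulo the
4T and framing independence relations. The natural map $\A{k}{n}\to\Aa{k}$
forgets the height function. It respects connected sums.

The critical points cut the line into strands, which we number
$1,\dots,2n+1$; the odd strands descend. Write $t_{ij}=t_{ji}$ for a chord
between the strands $i$ and $j$, taken with the sign $(-1)^{i+j}$, and read
products from top to bottom. The $t_{ij}$ generate a ring $T$ with the
relations
\begin{equation}\label{eq:braid}
[t_{ij},t_{lm}]=0,\qquad [t_{ij},t_{il}+t_{jl}]=0
\qquad (i,j,l,m\ \text{distinct}).
\end{equation}
To the critical point between the strands $i$ and $i+1$ we attach the elements
\begin{equation}\label{eq:hilden}
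t_{i,i+1},\qquad t_{ij}+t_{i+1,j}\quad (j\neq i,i+1).
\end{equation}
Let $h^T$ and $h^B$ be the spans of the elements attached to the maxima and
to the minima, respectively. Then
\begin{equation}\label{eq:quotient}
\A{*}{n}=T/(h^T\,T+T\,h^B).
\end{equation}
To see this, pull the maxima above all chords and the minima below them. The
last two relations in the list then say that a product vanishes if it
contains a factor (\ref{eq:hilden}) which is separated from its critical
point only by chords on other strands. By (\ref{eq:braid}), such a factor can
be commuted past those chords at the cost of terms of the same kind.

\subsection{Closed diagrams.}
It will be useful to have one more strand. A {\em closed diagram} is a Morse
chord diagram on a circle with $n+1$ maxima, one of which is the base point.
Its strands are numbered $1,\dots,2n+2$ from the base point on. Let $U$ be
the ring generated by the $t_{ij}$ with $i,j\leqslant 2n+2$, subject to
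(\ref{eq:braid}) and to
\begin{equation}\label{eq:sphere}
\sum_{j\neq i}t_{ij}=0\qquad\text{for every } i.
\end{equation}
In $U$ we define $h^T$ and $h^B$ using all $2n+2$ critical points.

\begin{lemma}\label{lemma:closed}
$\A{*}{n}=U/(h^T\,U+U\,h^B)$. Thus every closed diagram has a class in
$\A{*}{n}$, and these classes satisfy the four kinds of relations listed
above. The natural map sends the class of a closed diagram to its underlying
chord diagram.
\end{lemma}
\begin{proof}
Use (\ref{eq:sphere}) to eliminate the generators $t_{i,2n+2}$. The relations
(\ref{eq:braid}) involving them follow from the others, and we find that
$U=T/(2c)$, where $c$ is the sum of all generators of $T$. The element $c$ is
central and lies in $h^B$. Moreover, (\ref{eq:sphere}) expresses each element
(\ref{eq:hilden}) of $h^T$ or $h^B$ which involves the last strand through
those elements of the same space which do not. This proves the first
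statement.

For the last statement we have to check that (\ref{eq:sphere}), inserted at
any level of a closed diagram, holds in $\Aa{*}$. Fix one end of a chord on
strand $i$ and take the signed sum of the positions of its other end on all
strands, just below that level. By the 4T relations this sum can be pushed to
the bottom of the diagram, where its terms cancel in pairs. The term with both
ends on strand $i$ has an isolated chord, and the other terms give
(\ref{eq:sphere}).
\end{proof}

\begin{lemma}\label{lemma:heights}
The class of a closed diagram depends only on the underlying based chord
diagram and on the heights of its chords.
\end{lemma}
\begin{proof}
Let $s(e)$ be the number of the strand carrying the end $e$. Among the
functions $s$ compatible with the given heights there is a smallest one,
$s_0$: put the first end on strand 1, and put each further end on the strand
of its predecessor if the heights allow this, and on the next strand
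otherwise. If $s\neq s_0$, take the first $e$ with $s(e)>s_0(e)$. Decreasing
$s(e)$ by one is compatible with the heights, and is a strand exchange.
Repeating this we arrive at $s_0$.
\end{proof}

For $n=2$ the next lemma is contained in the algorithm of
\cite[section~4]{MoSt}.

\begin{lemma}\label{lemma:words}
$\A{*}{n}$ is spanned by the monomials in $t_{1,2n+1},\dots,t_{2n,2n+1}$, and
also by the monomials in $t_{12},\dots,t_{1,2n+1}$. In particular,
$\dim\A{k}{n}\leqslant(2n)^k$.
\end{lemma}
\begin{proof}
Let $T_j\subset T$ be the subring generated by the $t_{il}$ with $i<l$ and
$l\geqslant j$, so that $T_2=T$. For $j\leqslant 2n$ the ring $T_j$ is
generated by $T_{j+1}$ and the elements $t_{ij}+t_{i,j+1}$ with $i<j$.
By (\ref{eq:braid}), commutators with these elements preserve $T_{j+1}$.
They lie in $h^T$ for even $j$ and in $h^B$ for odd $j$. Moving them to the
left or to the right accordingly, we get
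$T_j\subset T_{j+1}+h^T\,T+T\,h^B$. Hence $T_{2n+1}$ spans the quotient
(\ref{eq:quotient}). The second spanning set is obtained by turning the
diagrams upside down and numbering the strands backwards.
\end{proof}

\section{Stabilisation: the isomorphism range}

\begin{theorem}\label{thm:iso}
If $k\leqslant 2n$, the natural map $\A{k}{n}\to\Aa{k}$ is an isomorphism.
The same holds with integer coefficients.
\end{theorem}

Induction on the order gives the following consequence.

\begin{corollary}
Every real Vassiliev invariant of order at most $2n$ on $\M_n$ is the
restriction of a unique invariant of the same order of knots up to isotopy.
\end{corollary}

We prove the theorem by constructing the inverse map. The construction
refines that of Lemma~9 in \cite{MoSt}.

Let $D$ be a chord diagram with $k\leqslant 2n$ chords on a based circle. The
base point and the ends of the chords cut the circle into $2k+1$ intervals.
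A {\em placement} is a distribution among these intervals of the $2n+1$
critical points other than the base point. Call it {\em admissible} if the
interval just before the second end of each chord receives at least one
critical point.

To turn a placement into a closed diagram we must give heights to the chords.
The only condition is that two consecutive ends on the same strand be ordered
according to the direction of that strand. For an admissible placement each
of these inequalities compares the {\em first} end of a chord with the end
preceding it. They can therefore be satisfied one after another, and their
solutions form a non-empty open convex set.

\begin{lemma}\label{lemma:phi}
All closed diagrams obtained from admissible placements on $D$ have the same
class $\phi(D)\in\A{k}{n}$.
\end{lemma}
\begin{lemma}\label{lemma:relations}
The map $\phi$ respects the 4T and framing independence relations.
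\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:phi}]
For a fixed placement the class does not depend on the heights, by convexity.
An admissible placement has $2n+1-k$ critical points besides the $k$ required
ones, and these can be anywhere. So any two admissible placements are
connected through admissible placements by steps in which one critical point
passes one end of a chord.

Consider such a step. The two systems of inequalities coincide outside the two
intervals concerned. Each of these two intervals contains the moving critical
point in one of the placements, so it contributes an inequality to at most one
of the systems. Hence the union of the systems can again be solved one
inequality at a time. For a common solution the two closed diagrams have the
same class by Lemma~\ref{lemma:heights}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:relations}]
If the two ends of a chord are adjacent, choose an admissible placement with
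exactly one critical point between them. This shows that $\phi(D)=0$.

A 4T relation is given by $k-2$ fixed chords and three short arcs $a,b,c$, in
this order, which contain none of their ends. Let $C_a$ be the difference of
the two diagrams in which $a$ is joined by chords to $b$ and to $c$; they
differ in the order of the two ends on $a$. Define $C_b$ and $C_c$ in the same
way. The relations are $C_a=\pm C_b$ and $C_a=\pm C_c$, with the usual signs.

For the first relation, put one critical point just before the second end of
each fixed chord, one just before $c$, and two just before $b$. This takes
$k+1\leqslant 2n+1$ critical points; put the others in the last interval.
Choose the heights one after another as before, giving $b$ and $c$ the height
of $a$. The four diagrams then form a 4T relation for horizontal chords.
In the two diagrams of $C_a$ the placement is admissible. In each diagram of
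$C_b$ the two ends on $b$ are preceded by an empty strand. Moving the first of
them to that strand is a strand exchange, and it makes the placement
admissible. So $\phi$ respects the first relation. For the second one, put
one critical point before $b$ and two before $c$, and argue in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We have a map $\phi:\Aa{k}\to\A{k}{n}$ whose composite with the natural map is
the identity of $\Aa{k}$. It remains to show that $\phi$ is onto. By
Lemma~\ref{lemma:words}, $\A{k}{n}$ is spanned by diagrams in which all first
ends lie on strand 1. In such a diagram keep the heights of the chords, put
one critical point just before each second end, and put the remaining ones in
the last interval. This placement is admissible and compatible with the
heights, and by Lemma~\ref{lemma:heights} the class has not changed.
\end{proof}

\begin{remark}
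The bound $2n$ cannot be replaced by $2n+1$ for all $n$, since $\A{3}{1}$ has
dimension 2 and $\Aa{3}$ has dimension 1, see \cite{MoSt}.
\end{remark}

\section{Stabilisation: the epimorphism range}

\begin{theorem}\label{thm:epi}
If $2k\leqslant 5n+3$, the natural map $\A{k}{n}\to\Aa{k}$ is an epimorphism.
\end{theorem}

A knot in $\M_n$ has bridge number at most $n+1$, so we obtain:

\begin{corollary}
A real Vassiliev invariant of order $k$ which vanishes on all knots of bridge
number at most $(2k+6)/5$ is zero.
\end{corollary}

\subsection{Reduction to primitive weight systems.}
Let $F_n\subset\Aa{*}$ be the image of $\A{*}{n}$, with $F_0=\Aa{0}$. Then
$F_n\subset F_{n+1}$ and $F_nF_m\subset F_{n+m}$. By a {\em height function}
for a chord diagram we mean a Morse function on the circle which takes equal
values at the two ends of each chord. We allow ends to be critical points,
since a small change of the function removes this. By
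Lemma~\ref{lemma:closed}, a diagram which has a height function with at most
$n+1$ maxima lies in $F_n$. Adding a chord to a diagram costs at most one
maximum: insert a hump near one of its ends, reaching the height of the other.

Call a linear function on $\Aa{k}$ {\em primitive} if it vanishes on all
products of two diagrams of positive degree. The main step is the following.

\begin{lemma}\label{lemma:main}
Let $w\neq 0$ be a primitive function on $\Aa{k}$, where $k\geqslant 3$, and
let $n$ be the least number such that $w$ does not vanish on $F_n\cap\Aa{k}$.
Then $5n\leqslant 2k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:epi}]
We have $\Aa{1}=0$, and $\Aa{2}$ is spanned by the diagram $X\in F_1$ with two
crossing chords. By Lemma~\ref{lemma:main}, the algebra $\Aa{*}$ is generated
by $X$ and by elements which lie in $F_{\lfloor 2j/5\rfloor}$, where $j$ is
their degree.

The element $X^2$ has the latter property too. Indeed, if diagrams are written
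as cyclic words, the 4T relation gives
\[ X^2=ababcdcd=acbabdcd-abcabdcd+abacbdcd. \]
The heights $a>b>d>c$ for the first two terms, and $b>a>d>c$ for the third,
give height functions with two maxima. So $X^2\in F_1$.

In a monomial of degree $k$ in the generators, group the factors $X$ in pairs.
At most one is left over, so the monomial lies in
$F_{\lfloor(2k+1)/5\rfloor}$. Finally, $\lfloor(2k+1)/5\rfloor\leqslant n$ is
equivalent to $2k\leqslant 5n+3$.
\end{proof}

From now until the end of the section, $w$, $k$ and $n$ are as in
Lemma~\ref{lemma:main}. Thus $w$ vanishes on every diagram which has a height
function with at most $n$ maxima.

A {\em leaf} is a chord whose ends are separated by a single end of another
chord. The proof of the next lemma uses the well-known fact that bubbles can
be moved in a Jacobi diagram, see \cite{Vogel} or \cite{CDM}.

\begin{lemma}\label{lemma:leaf}
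Suppose that $D$ is obtained by adding a leaf to a diagram $D'$ with $k-1$
chords, and that $D'$ has a height function with at most $n$ maxima. Then
$w(D)=0$.
\end{lemma}
\begin{proof}
We first show that $w(D)$ does not depend on where the leaf is added. By the
STU relation and framing independence, inserting a bubble into a chord is the
same, up to a fixed non-zero factor, as adding a leaf at one of its ends. So
it is enough to prove that, for any Jacobi diagram of degree $k-1$ with two
marked edges, a bubble on either edge gives the same value of $w$.

If the edges lie in one component of the dashed graph, the two resulting
diagrams are equal. This is because a bubble on an edge equals twice a
triangle at an adjacent inner vertex. Otherwise use induction on the number of
legs. By the STU relation and the induction hypothesis, permuting the legs
does not change the difference of the two values of $w$. After a suitable
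permutation both diagrams are products, and both values are zero.

If some chord of $D'$ has adjacent ends, add the leaf there. The result is a
product, so $w(D)=0$. Otherwise we may assume that the chords of $D'$ have
distinct heights and that the height function is monotone between consecutive
ends. An end of the highest chord is then a maximum, and a leaf can be added
there without changing the height function.
\end{proof}

\subsection{Permutation diagrams with extra chords.}
Let $\tau=(\tau_1,\dots,\tau_m)$ be a sequence of distinct numbers, and put
$\tau_0=-\infty$, $\tau_{m+1}=+\infty$. Mark on a circle points labelled
$\tau_0,\tau_1,\dots,\tau_{m+1}$, followed by points labelled
$\tau_1,\dots,\tau_m$ once more, now in decreasing order. Joining equal labels
gives a chord diagram $D(\tau)$. The arcs from $\tau_i$ to $\tau_{i+1}$ in the
first list are the {\em gaps}, and the rest of the circle is the
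{\em return strand}.

The labels define the {\em standard} height function of $D(\tau)$, which is
monotone on each gap and on the return strand; here $\pm\infty$ stand for
numbers of large absolute value. It has $p(\tau)+1$ maxima, where $p(\tau)$ is
the number of maximal descending runs in $\tau$. Call an entry $\tau_i$
{\em extremal} if it is a critical point of this function, and {\em regular}
otherwise. There are $2p(\tau)+2$ extremal entries, including $\tau_0$ and
$\tau_{m+1}$.

A {\em marked diagram} $(D,\tau)$ is a diagram $D$ with $k$ chords which
consists of $D(\tau)$ and $r$ {\em extra} chords, where
\[ p(\tau)+r=n. \]
Call it {\em essential} if $w(D)\neq 0$. By Lemma~\ref{lemma:words}, $F_n$ is
spanned by the diagrams $D(\tau)$ with $p(\tau)\leqslant n$. So there exist
essential marked diagrams with $r=0$, and $n\leqslant k/2$. In particular,
$\tau$ is never empty. Since each chord costs at most one maximum, the choice
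of $n$ has the following consequence:
\begin{itemize}
\item[($*$)] if some $j$ of the extra chords can be added to $D(\tau)$ at a
total cost of fewer than $j$ new maxima, then $w(D)=0$.
\end{itemize}

A marked diagram is {\em reduced} if all ends of extra chords lie in the gaps.
Every marked diagram is a linear combination of reduced ones with the same
$\tau$. Indeed, take the extra end on the return strand which is nearest to
$\tau_{m+1}$, and slide it into the last gap. Whenever it passes a chord of
$D(\tau)$, the 4T relation produces two more terms, and in both of them this
end lies in a gap.

For a gap $g$, let $I(g)$ be the open interval of values of the standard
height function on $g$.

\begin{lemma}\label{lemma:anchors}
Let $(D,\tau)$ be reduced and essential.
\begin{itemize}
\item[(a)] The ends of each extra chord lie in two gaps $g$ and $g'$ such that
$I(g)$ is entirely below $I(g')$. The higher endpoint of $g$ and the lower
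endpoint of $g'$ are regular entries. We call them the {\em anchors} of the
ends in $g$ and $g'$, respectively.
\item[(b)] No gap contains two extra ends.
\item[(c)] The $2r$ anchors are distinct.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose that an extra chord $c$ has both ends in one gap. As $D$ is not a
product, some extra chord $c'$ crosses $c$. In the diagram formed by
$D(\tau)$, $c$ and $c'$ we have three consecutive ends $c,c',c$. Insert there
a hump whose maximum or minimum is the end of $c'$, at the height of the other
end of $c'$. This adds both chords at the cost of one maximum, contradicting
($*$).

So the ends lie in different gaps $g$ and $g'$. If $I(g)$ and $I(g')$ meet,
the chord costs nothing. Hence, say, $I(g)$ is below $I(g')$. If the higher
endpoint of $g$ were a maximum, we could move this maximum to the end lying in
$g$ and raise it to the height of the other end, again at no cost. The lower
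endpoint of $g'$ is treated in the same way.

(b) Suppose that a gap $g$, with $I(g)=(u,v)$, contains two neighbouring extra
ends. By (a) they belong to different chords $c$ and $c'$, whose other ends
lie in gaps $g_1$ and $g_2$ different from $g$. Keep the standard function
outside $g$. This gives the chords heights $y$ and $y'$ outside $[u,v]$. On
$g$, read in the ascending direction, the function has to take the successive
values $u,y,y',v$. This needs only one descending stretch, and so costs at
most one maximum, unless $y<u$ and $y'>v$. By ($*$), only this last case
remains.

In that case apply the 4T relation which moves the end of $c'$ around $c$. In
one of the three other terms the two ends in $g$ are interchanged. In the
remaining two, both chords have an end in $g_1$, and their other ends lie in
the higher gaps $g$ and $g_2$. By the previous paragraph $w$ vanishes on all
three terms. Hence $w(D)=0$, a contradiction.

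(c) Suppose that two ends have the same anchor $x$. By (b) they lie in the two
gaps adjacent to $x$, with intervals $(u,x)$ and $(x,v)$. If they belong to
one chord, this chord is a leaf, again by (b). The rest of $D$ has a height
function with at most $p(\tau)+1+(r-1)=n$ maxima, which contradicts
Lemma~\ref{lemma:leaf}.

If they belong to different chords, the other ends of these chords lie in
other gaps, where we keep the standard function. On the two gaps at $x$ the
function then has to take successive values $u,y,x,y',v$ with $y>x>y'$. This
costs one maximum, contradicting ($*$).
\end{proof}

\begin{lemma}\label{lemma:insert}
Let $(D,\tau)$ be reduced and essential, and let $g$ be a gap containing an
extra end. Then there is an essential marked diagram $(D^+,\tau^+)$, where
$\tau^+$ is obtained from $\tau$ by inserting one entry in $g$, and
$p(\tau^+)=p(\tau)+1$.
\end{lemma}
\begin{proof}
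Let $e$ be the end in $g$. Consider the value of $w$ as a function $f$ of the
position of the other end of the same chord. By
Lemma~\ref{lemma:anchors}(b), $f$ vanishes on every gap which contains one of
the other extra ends, in particular on $g$. On each remaining gap it is
constant. If $f$ vanished on the return strand, the 4T relations would show
that $f$ does not change from one gap to the next. It would then vanish on all
gaps, whereas $w(D)\neq 0$.

So $f\neq 0$ at some point of the return strand. With the end at that point,
our chord and $D(\tau)$ form a diagram $D(\tau^+)$, and $r-1$ extra chords
remain. By ($*$) we have $p(\tau^+)>p(\tau)$, and one new entry cannot
increase $p$ by more than one.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:main}.}
The {\em type} of $\tau$ is the word obtained from
$\tau_0,\dots,\tau_{m+1}$ by writing $E$ for each extremal entry and $R$ for
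each regular one. Among the essential marked diagrams take those with the
largest $r$. Among these choose one whose type comes first in the
lexicographic order with $R<E$. We may assume that it is reduced.

If three consecutive entries are extremal, deleting the middle one decreases
$p$ by one, makes one of its two neighbours regular, and leaves the rest of
the type unchanged. Declaring the corresponding chord to be extra, we get an
essential marked diagram with one more extra chord. Hence our type does not
contain $EEE$.

Next, the regular entry in a subword $EERE$ is not an anchor. For otherwise
one of the two gaps adjacent to it contains an extra end, and we can apply
Lemma~\ref{lemma:insert} to that gap. The number of extremal entries goes up
by two, so the subword becomes $EEEEE$. Now delete the second of these five
entries as above. The result is an essential marked diagram with the original
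$r$, in whose type $EERE$ is replaced by $REEE$ or $EREE$. This contradicts
our choice.

Write the type as
\[ E^{a_0}R^{l_1}E^{a_1}\cdots R^{l_q}E^{a_q},\qquad
1\leqslant a_i\leqslant 2,\quad l_i\geqslant 1. \]
Let $\delta_i$ be the number of entries in the block $R^{l_i}$ which are not
anchors, and put $\delta=\sum\delta_i$ and $p=p(\tau)$. By
Lemma~\ref{lemma:anchors}, $\sum l_i=2r+\delta$. By the previous paragraph,
$a_{i-1}\leqslant l_i+\delta_i$ for every $i$. Adding these inequalities we get
\[ 2p\leqslant 2p+2-a_q\leqslant 2r+2\delta. \]
On the other hand, $k=2p+(2r+\delta)+r$ and $n=p+r$. Therefore
\[ 2k-5n=r+2\delta-p\geqslant 0. \]
This proves Lemma~\ref{lemma:main}, and with it Theorem~\ref{thm:epi}. \qed

\begin{remark}
For $n=2$ the theorem gives, over the reals, the surjectivity of
$\A{6}{2}\to\Aa{6}$, which was checked by computer in \cite{MoSt}. We do not
claim that the slope $5/2$ is optimal. We know of no $k$ and $n\geqslant 1$
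for which surjectivity fails over the reals.
\end{remark}

\section{Unstable invariants in $\M_2$}

By Lemma~\ref{lemma:words}, the dimension of $\A{k}{2}$ is at most $4^k$.

\begin{theorem}\label{thm:two}
There is a constant $c>0$ such that for all sufficiently large $k$ the kernel
of $\A{k}{2}\to\Aa{k}$ has dimension at least $c\,4^k$. Moreover, there are
two isotopic knots in $\M_2$, obtained from the same compact Morse knot, which
are distinguished by a real Vassiliev invariant.
\end{theorem}

For $n=2$ the ring $U$ is the enveloping algebra of a graded Lie algebra
$\fp$, defined by the relations (\ref{eq:braid}) and (\ref{eq:sphere}) on six
strands. We recall its structure, see \cite{Ihara}. Forgetting strand $i$
maps $\fp$ onto the analogous algebra $\fp'$ on five strands, and the kernel
is freely generated by any four of the $t_{ij}$. Forgetting another strand
maps $\fp'$ onto a free Lie algebra of rank 2, and the kernel is freely
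generated by any three of the chords on that strand.

Let $\fh^T$ and $\fh^B$ be the Lie subalgebras of $\fp$ generated by $h^T$ and
$h^B$. A cyclic shift of the strands interchanges them, and we write $\fh$ for
either. The shift by two,
\[ \rho(t_{ij})=t_{i+2,j+2}\qquad(\text{indices modulo } 6), \]
has order 3 and preserves both. So $\rho$ acts on $\A{*}{2}$. It only moves
the base point of a closed diagram, and hence the natural map to $\Aa{*}$ is
$\rho$-invariant.

For a graded space $V$ put $H_V(s)=\sum_j s^j\dim V_j$. The theorem rests on
two lemmas.

\begin{lemma}\label{lemma:small}
The series $H_{U\fh}(s)$ converges at $s=1/4$.
\end{lemma}
\begin{lemma}\label{lemma:rho}
The action of $\rho$ on $\A{*}{2}$ is not trivial.
\end{lemma}

The first is proved by a count of the Golod--Shafarevich kind. The evident
relations in $\fh$ would give growth rate exactly 4, and there is one more
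relation.

\begin{proof}[Proof of Lemma~\ref{lemma:small}]
Take $\fh=\fh^B$, so that the pairs of strands are $\{1,2\}$, $\{3,4\}$ and
$\{5,6\}$. Let $\fk\subset\fh$ be generated by the five linearly independent
elements
\begin{gather*}
t=t_{12},\qquad y=t_{13}+t_{14},\\
\alpha=t_{13}+t_{23},\qquad \beta=t_{15}+t_{25},\qquad
\gamma=t_{13}+t_{14}+t_{23}+t_{24}.
\end{gather*}
It follows from (\ref{eq:sphere}) that $t_{56}=t_{34}+t+\gamma$, and that
$h^B$ is spanned by these five elements and $t_{34}$. The element $t_{34}$
commutes with $t,y,\beta,\gamma$. Since $t_{56}$ commutes with $\alpha$, we
also have $[t_{34},\alpha]=-[t+\gamma,\alpha]\in\fk$. Thus
$\fh=\fk+\R t_{34}$, and it suffices to prove the lemma for $\fk$.

The generators of $\fk$ satisfy four quadratic relations:
\begin{equation}\label{eq:quadratic}
[t,\alpha]=[t,\beta]=[t,\gamma]=[t+\gamma,y]=0.
\end{equation}
We claim that, in terms of the adjoint action, they also satisfy
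\begin{equation}\label{eq:quartic}
\bigl([\alpha,\gamma]\,\beta+[\beta,\gamma]\,\alpha+[\alpha,\beta]\,\gamma\bigr)
\cdot y=0.
\end{equation}
Put $x=t_{13}$ and $z=t_{15}$. By (\ref{eq:braid}) the elements
$\alpha,\beta,\gamma$ kill $t$ and act on $x,y,z$ as follows:
\[\begin{array}{c|ccc}
 & x & y & z\\ \hline
\alpha & [x,t] & [x,y+t] & [x,z]\\
\beta & [z,x] & [z,y] & [z,t]\\
\gamma & [x,t-y] & [y,t] & [y,z]
\end{array}\]
With $m=[x,y]$ and $l=[z,y+t]$ this gives
\begin{gather*}
[\alpha,\gamma]\cdot z=[m,z],\qquad [\alpha,\gamma]\cdot y=[m,y+t],\\
[\beta,\gamma]\cdot x=[l,x],\qquad [\beta,\gamma]\cdot y=[l,y],\\
[\alpha,\beta]\cdot y=[[x,z],y]+[x,[z,t]].
\end{gather*}
Hence the three terms of (\ref{eq:quartic}) are
\[ [m,[z,y]]+[z,[m,t]],\qquad [l,m]+[[l,x],t],\qquad
\bigl[\,[[x,z],y]+[x,[z,t]],\,t\,\bigr]. \]
Their sum is $\bigl[\,[z,[x,y]]+[[z,y],x]+[[x,z],y],\,t\,\bigr]$, which
vanishes by the Jacobi identity.

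The relation (\ref{eq:quartic}) does not follow from (\ref{eq:quadratic}).
Indeed, impose $\gamma=-t$ on the Lie algebra defined by (\ref{eq:quadratic}).
We get the free product of $\R y$ with the direct sum of $\R t$ and the free
Lie algebra on $\alpha,\beta$. There the left side of (\ref{eq:quartic})
becomes $-[[\alpha,\beta],[t,y]]\neq 0$.

So $\fk$ has at least four minimal relations of degree 2, and at least five of
degree at most 4. If $N(s)$ is the Hilbert series of $H_2(\fk)$, then
$N(s)\geqslant 4s^2+s^4$ for $0<s<1$.

All generators of $\fk$ vanish when the strands 1 and 2 are forgotten. Since
subalgebras of free Lie algebras are free, $\fk$ is an extension of one free
Lie algebra by another, and so $H_i(\fk)=0$ for $i>2$. The minimal resolution
of the trivial $U\fk$-module then gives
\[ H_{U\fk}(s)\,\bigl(1-5s+N(s)\bigr)=1. \]
Both series converge for $0<s<1/4$, because $U\fk\subset U$ and
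$N\leqslant 5sH_{U\fk}$ coefficientwise. For these $s$ we have
\[ 1-5s+N(s)\geqslant(1-s)(1-4s)+s^4\geqslant s^4. \]
Letting $s$ tend to $1/4$, we get $H_{U\fk}(1/4)\leqslant 4^4$.
\end{proof}

Let $O$ be the complexified graded dual of $\A{*}{2}$. The graded dual of
$U\otimes\C$ is a polynomial algebra on which $\fp$ acts by derivations from
the left and from the right. By Lemma~\ref{lemma:closed}, $O$ consists of the
elements killed by $\fh^T$ on one side and by $\fh^B$ on the other. So $O$ is
a subalgebra, and has no zero divisors.

We shall use three standard facts about an action of a complex unipotent group
on an irreducible affine variety, see \cite{PV}. Orbits in general position
are separated by rational invariants (Rosenlicht's theorem). Every rational
invariant is a quotient of two polynomial invariants. Every orbit is
isomorphic to an affine space.

\begin{proof}[Proof of Lemma~\ref{lemma:rho}]
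We work over $\C$. Suppose that $\rho$ acts trivially on $O$. Fix $m$, and let
$G$ be the unipotent group with Lie algebra $\fp/\fp_{>m}$. Let $K^T$ and
$K^B$ be the subgroups corresponding to $\fh^T$ and $\fh^B$, and let
$K^T\times K^B$ act on $G$ by left and right translations. The polynomial
invariants of this action lie in $O$, so $\rho$ fixes them, and hence it fixes
all rational invariants. Therefore $\rho$ preserves each orbit in general
position.

A group of order 3 cannot act freely on an affine space, so each such orbit
meets the fixed subgroup $G^\rho$. Thus $K^TG^\rho K^B$ is dense in $G$, and
\[ \sum_{j\leqslant m}\dim(\fp/\fp^\rho)_j\leqslant
2\sum_{j\leqslant m}\dim\fh_j. \]
Multiply by $4^{-m}$ and sum over $m$. By Lemma~\ref{lemma:small}, the Hilbert
series of $\fp/\fp^\rho$ converges at $1/4$.

Let $\fb\subset\fp$ consist of the elements which vanish when any one of the
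strands $1,3,5$ is forgotten. This is a free Lie algebra preserved by $\rho$.
It contains the element $[t_{12},[t_{13},t_{15}]]$, which survives when strand
4 is forgotten, while its image under $\rho$ does not. So $\rho$ has a
homogeneous eigenvector $\xi\in\fb$ with eigenvalue different from 1. In a
free Lie algebra only the multiples of $\xi$ commute with $\xi$. Hence the
bracket with $\xi$ embeds $\fb^\rho$, with a shift of degree, in
$\fb/\fb^\rho\subset\fp/\fp^\rho$. It follows that $H_{\fb}$ converges at
$1/4$.

The quotient $\fp/\fb$ embeds in a sum of three copies of $\fp'$, and
$H_{\fp'}$ has radius of convergence $1/3$. So $H_{\fp}$ converges at $1/4$.
But $\fp$ contains a free Lie algebra on four generators of degree 1, whose
dimension in degree $j$ is asymptotic to $4^j/j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $a_k=\dim\A{k}{2}$, and let $e_j$ be the coefficients of $H_{U\fh}(s)^2$.
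As a bimodule over $U\fh^T$ and $U\fh^B$, the algebra $U$ is generated by any
graded complement of $\fh^TU+U\fh^B$. Hence
\[ 4^k\leqslant\dim U_k\leqslant\sum_j e_j\,a_{k-j}. \]
By Lemma~\ref{lemma:small}, the sum $S=\sum_j e_j4^{-j}$ is finite. Choose $J$
with $\sum_{j>J}e_j4^{-j}\leqslant 1/2$. Since $a_i\leqslant 4^i$, for every
$k$ there is a $j\leqslant J$ with $a_{k-j}\geqslant 4^{k-j}/(2S)$.

By Theorem~\ref{thm:iso}, the algebra $O$ has non-zero $\rho$-invariant
elements in degrees 2 and 3, and hence in every degree $d\geqslant 2$.
Multiplication by them shows that $a_{k+d}\geqslant a_k$ for $d\geqslant 2$.
Therefore $a_k\geqslant 4^{k-J-2}/(2S)$ for all large $k$.

By Lemma~\ref{lemma:rho}, $\rho$ has an eigenvector $f\in O$ of some degree
$d\geqslant 2$ with eigenvalue different from 1. Multiplication by $f$ embeds
$O_{k-d}^\rho$ in $O_k/O_k^\rho$. Multiplication by a non-zero
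$\rho$-invariant element of degree $d$ embeds $O_{k-d}/O_{k-d}^\rho$ in the
same space. So $\dim O_k/O_k^\rho\geqslant a_{k-d}/2$. All functions pulled
back from $\Aa{k}$ lie in $O_k^\rho$, and the first assertion follows.

For the second assertion, consider pure braids on six strands with ends at the
vertices of a regular hexagon. Closing such a braid along three alternate
sides of the hexagon at the top, and along the other three at the bottom,
gives a compact Morse knot. Send the sixth strand to infinity by M\"obius
transformations of the horizontal planes. This gives a pure braid on five
strands, defined up to full twists, and so a long knot in $\M_2$ of the same
isotopy type; compare \cite[section~2]{MoSt2}. On horizontal chords this
operation is the elimination of the $t_{i6}$ by means of (\ref{eq:sphere}).

Choose a real linear function $w$ on some $\A{k}{2}$ and a monomial $D$ with
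$w(D)\neq w(\rho D)$. Let $v$ be an invariant of order $k$ on $\M_2$ with
symbol $w$. Take a singular pure braid on six strands with diagram $D$, and
rotate it through $2\pi/3$ about the axis of the hexagon. On the two resulting
long singular knots $v$ takes the values $w(D)$ and $w(\rho D)$, up to a
common sign. Hence, for some resolution of the double points, $v$
distinguishes the long knot of the braid from that of the rotated braid. The
two compact Morse knots differ only by a rotation about a vertical axis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D.~Bar-Natan, {\em On the Vassiliev knot invariants},
Topology {\bf 34} (1995), 423--472.

\bibitem{Birman} J.~S.~Birman, {\em On the stable equivalence of plat
representations of knots and links}, Canad.\ J.\ Math.\ {\bf 28} (1976),
264--290.

\bibitem{CDM} S.~Chmutov, S.~Duzhin and J.~Mostovoy, {\em Introduction to
Vassiliev knot invariants}, Cambridge University Press, 2012.

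\bibitem{Ihara} Y.~Ihara, {\em On the stable derivation algebra associated
with some braid groups}, Israel J.\ Math.\ {\bf 80} (1992), 135--153.

\bibitem{Montesinos} J.~M.~Montesinos, {\em Minimal plat representations of
prime knots and links are not unique}, Canad.\ J.\ Math.\ {\bf 28} (1976),
161--167.

\bibitem{MoSt} J.~Mostovoy and T.~Stanford, {\em On invariants of Morse
knots}, arXiv:math/0008096.

\bibitem{MoSt2} J.~Mostovoy and T.~Stanford, {\em On a map from pure braids to
knots}, arXiv:math/9907088.

\bibitem{PV} V.~L.~Popov and E.~B.~Vinberg, {\em Invariant theory}, in:
Algebraic geometry IV, Encyclopaedia Math.\ Sci.\ {\bf 55}, Springer, 1994.

\bibitem{Stoimenow} A.~Stoimenow, {\em The braid index and the growth of
Vassiliev invariants}, J.\ Knot Theory Ramifications {\bf 8} (1999), 799--813.

\bibitem{Vogel} P.~Vogel, {\em Algebraic structures on modules of diagrams},
J.\ Pure Appl.\ Algebra {\bf 215} (2011), 1292--1339.

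\end{thebibliography}
\end{document}
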